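# Radiative shock profiles without gluing: a short proof of the Lattanzio–Mascia–Serre theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattanzio, Mascia and Serre proved that a small genuinely nonlinear Lax shock of a radiative hyperbolic–elliptic system has an admissible travelling profile, unique up to translation. We give a short elementary proof. The whole profile, including its sonic point, comes from one solution of the equation $h+\psi(h)h'=z$, which we construct by characteristics. Uniqueness, among profiles that may have jumps, follows from a maximum principle. The same argument shows that the profile becomes smoother as the shock becomes weaker.

## 1. Introduction

### The theorem

Consider the system
$$
u_t+f(u)_x+Lq_x=0,\qquad -q_{xx}+Rq+G\cdot u_x=0,
$$
where $u\in\mathbb R^n$ and $q\in\mathbb R$ are the unknowns, and $R>0$ and $L,G\in\mathbb R^n$ are constant. The flux $f$ is smooth, and $Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. The left and right eigenvectors are normalized by $\ell_j\cdot r_j=1$. Put $\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$.

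We use the definitions of [LMS]. A triple $(u_-,u_+;s)$ is a *$j$-shock* if $f(u_+)-f(u_-)=s(u_+-u_-)$ and
$$
\lambda_{j-1}(u_-)<s<\lambda_j(u_-),\qquad \lambda_j(u_+)<s<\lambda_{j+1}(u_+).
$$
An *admissible profile*, or admissible radiative shock wave, for this shock is a weak solution $(U,Q)(\xi)$, $\xi=x-st$, of
$$
\bigl(f(U)-sU+QL\bigr)'=0,\qquad -Q''+RQ+G\cdot U'=0,\qquad (U,Q)(\pm\infty)=(u_\pm,0),\tag{1}
$$
for which there is a locally finite set $J\subset\mathbb R$ with these properties:

- $Q$ is continuous on $\mathbb R$.
- $U$ is $C^1$ and $Q$ is $C^2$ on each component of $\mathbb R\setminus J$, up to its endpoints.
- For each $\xi\in J$, the triple $(U(\xi-),U(\xi+);s)$ is a shock of some family.

**Theorem.** *Suppose that, at the state $u_-$,*
$$
\nabla\lambda_k\cdot r_k\neq0,\qquad (\ell_k\cdot L)(G\cdot r_k)>0.\tag{2}
$$
*Then for every sufficiently small closed ball $B$ centred at $u_-$ there are numbers $\varepsilon_1\ge\varepsilon_2\ge\dots>0$ such that the following holds for every $k$-shock $(u_-,u_+;s)$ with $|u_+-u_-|<\varepsilon_1$.*

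1. *There is an admissible profile with $U$ taking values in $B$.*
2. *Every admissible profile with $U$ taking values in $B$ is a translate of it.*
3. *If $|u_+-u_-|<\varepsilon_m$, then $U\in C^m(\mathbb R)$ and $Q\in C^{m+1}(\mathbb R)$.*

Parts 1 and 2 are the main theorem of [LMS], Theorem 1.6 in the arXiv numbering. Part 3 is its Theorem 1.8.

We have made explicit two conventions of the proof in [LMS]. The shock belongs to the $k$-th family, and profiles are compared within a fixed neighbourhood of $u_-$, where the reduction to a scalar problem is valid. Section 6 shows that uniqueness is false without the second convention.

### Earlier proofs

For scalar equations, Schochet and Tadmor [ST] constructed small profiles for convex fluxes. Kawashima and Nishibata [KN] treated the Burgers flux at every amplitude. Lin, Coulombel and Goudon [LCG] treated small shocks of the radiative Euler equations. The theorem for general systems is due to Lattanzio, Mascia and Serre [LMS], who extended it to nonlinear coupling in [LMS2]. Mascia [M] gave a streamlined phase-plane analysis of the radiative Euler equations at every amplitude.

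The difficulty is that a continuous profile must cross a sonic state, where $\lambda_k(U)=s$ and the profile equation is singular. These works construct one orbit from each end state and join the two. In [LMS] this takes an analysis of two saddle separatrices, an intersection lemma and a gluing argument (results 2.2–2.5 there). A second phase-plane analysis shows that the junction is $C^1$, and successive changes of variables give higher regularity (results 3.2–3.4).

Recently Cheng and Eun [CE] reconstructed the small $C^m$ profiles of the radiative Euler equations using geometric singular perturbation theory. Their uniqueness statement concerns monotone $C^2$ profiles.

### What is new

The contribution is the proof.

- **Existence and regularity** come from one elementary lemma, in which the sonic point plays no special role. There is no phase portrait, no gluing, and no appeal to a stable, centre or slow manifold theorem.
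- **Uniqueness** comes from one identity, (11) below, evaluated at a maximum and at a minimum. Competing profiles need not be monotone and may have any number of jumps.

The tools are the implicit function theorem, basic ODE theory and the Arzelà–Ascoli theorem. The separate results of [LMS] on large scalar shocks and nonconvex fluxes are neither used nor reproved.

Several ideas are borrowed. The scalar reduction and the variable $Z$ come from [LMS], and we rederive them in Section 2. The planar system (9) is, up to normalization, the desingularized system of [M]. Moving a graph forward until it converges is Hadamard's method [H]. The limit is a slow invariant curve, so the underlying geometry is that of [MP] for viscous shocks and of [CE].

## 2. Reduction to a scalar problem

Normalize $u_-=0$ and $f(0)=0$. Write $\lambda,\ell,r$ for $\lambda_k,\ell_k,r_k$, and put $s_0=\lambda(0)$. The substitution $(L,G,Q)\mapsto(-L,-G,-Q)$ preserves (1) and (2), so we may assume that $(\nabla\lambda\cdot r)/(G\cdot r)>0$ at $0$.

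Consider the $n+1$ equations
$$
f(u)-su+qL=0,\qquad G\cdot u=w\tag{3}
$$
for the unknowns $(u,q)$. Their linearization at $(u,q)=(0,0)$, $(w,s)=(0,s_0)$ is invertible. Indeed, suppose $(Df(0)-s_0)v+cL=0$ and $G\cdot v=0$. Applying $\ell$ gives $c=0$. Hence $v$ is a multiple of $r$, and $G\cdot r\ne0$ gives $v=0$.

By the implicit function theorem, for $(w,s)$ in a square $S=\{|w|\le\rho,\ |s-s_0|\le\rho\}$, system (3) has exactly one solution
$$
u=\phi(w,s),\qquad q=g(w,s)
$$
in a fixed neighbourhood of the origin, and $\phi$ and $g$ are smooth. We suppress the argument $s$, and primes on $\phi$ and $g$ denote $w$-derivatives.

Differentiating (3) gives
$$
(Df(\phi)-s)\phi'+g'L=0,\qquad G\cdot\phi'=1 .
$$
At the centre of $S$, applying $\ell$ shows that $g'=0$, and therefore $\phi'=r/(G\cdot r)$. Near the centre, applying $\ell(\phi)$ gives
$$
\lambda(\phi)-s=-\kappa g',\qquad \kappa:=\frac{\ell(\phi)\cdot L}{\ell(\phi)\cdot\phi'}.\tag{4}
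$$
At the centre, $\kappa=(\ell\cdot L)(G\cdot r)>0$, and differentiating (4) gives $-\kappa g''=(\nabla\lambda\cdot r)/(G\cdot r)>0$. So we can fix $\rho$ such that, throughout $S$,
$$
\kappa>0,\qquad g''<0,\qquad R\,(g')^2\le\tfrac14,\qquad \lambda_{k-1}(\phi)<s<\lambda_{k+1}(\phi).\tag{5}
$$

By the last condition, a shock $(\phi(w_l),\phi(w_r);s)$ must be a $k$-shock. Then (4) gives $g'(w_l)<0<g'(w_r)$. By concavity,
$$
(\phi(w_l),\phi(w_r);s)\text{ is a shock}\quad\Longrightarrow\quad w_l>w_r.\tag{6}
$$

Since $L\neq0$, both $q$ and $w$ in (3) are small when $u$ is small. Hence, if the ball $B$ is small enough, every solution of (3) with $u\in B$ and $|s-s_0|\le\rho$ satisfies $|w|\le\rho$, $u=\phi(w)$ and $q=g(w)$. Fix such a $B$.

Now let $(0,u_+;s)$ be a $k$-shock, and put $a=G\cdot u_+$. Since $\lambda(u_+)<s<\lambda(0)$, we have $(a,s)\to(0,s_0)$ as $u_+\to0$. Both $(0,0)$ and $(u_+,0)$ solve (3), with $w=0$ and $w=a$ respectively. Thus, for small $u_+$,
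$$
\phi(0)=0,\qquad \phi(a)=u_+,\qquad g(0)=g(a)=0 .
$$
By (6), $a<0$. By strict concavity, $g>0$ on $(a,0)$, and $a$ and $0$ are the only zeros of $g$ in $[-\rho,\rho]$.

Finally, consider an admissible profile with values in $B$, and set $W=G\cdot U$. The first equation of (1) integrates to $f(U)-sU+QL=0$, so $U=\phi(W)$ and $Q=g(W)$. The second says that $Z:=W-Q'$ has distributional derivative $-RQ$. In particular $Z$ extends to a $C^1$ function on $\mathbb R$. We obtain
$$
Q=g(W),\qquad Q'=W-Z,\qquad Z'=-RQ,\tag{7}
$$
where the first two equations hold for both one-sided limits at points of $J$. Conversely, a $C^1$ solution of (7) with $W(-\infty)=0$ and $W(+\infty)=a$ gives an admissible profile $(\phi(W),Q)$ with $J=\emptyset$.

## 3. The key lemma

We look for a solution of (7) of the form $W=h(Z)$. Then $Q'=-R\,g(h)g'(h)h'$, so the middle equation of (7) becomes
$$
h+\psi(h)\,h'=z,\tag{8}
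$$
with $\psi=Rgg'$. This equation is singular at the zeros of $\psi$. We avoid dividing by $\psi$ by finding $h$ as the steady state of a damped transport equation.

**Lemma.** *Let $m\ge1$ and $\delta=1/(4m+8)$. Let $\psi\in C^\infty[a,b]$ satisfy $\psi(a)=\psi(b)=0$ and $|\psi'|<\delta$. Then (8) has a solution $h\in C^m[a,b]$ with $h(a)=a$, $h(b)=b$ and $\frac12\le h'\le2$.*

*Proof.* Extend $\psi$ smoothly to $\mathbb R$ with $|\psi'|\le\delta$. We solve
$$
H_\tau+\psi(H)H_z+H=z,\qquad H(0,z)=z,
$$
and let $\tau\to\infty$.

*Characteristics do not cross.* The characteristic system
$$
\dot z=\psi(w),\qquad \dot w=z-w,\qquad z(0)=w(0)=y\tag{9}
$$
is globally Lipschitz, so its solutions exist for all $\tau$. As long as $z_y>0$, the slope $p=w_y/z_y$ satisfies
$$
\dot p=1-p-\psi'(w)p^2,\qquad p(0)=1 .
$$
The right side is positive at $p=\frac12$ and negative at $p=2$, so $p$ stays in $[\frac12,2]$. Then $\dot z_y=\psi'(w)\,p\,z_y$ gives $z_y\ge e^{-2\delta\tau}$. Hence $z_y$ never vanishes, and $y\mapsto z(\tau,y)$ is an increasing diffeomorphism of $\mathbb R$ for every $\tau\ge0$.

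The formula $H(\tau,z(\tau,y))=w(\tau,y)$ therefore defines a global smooth solution with $\frac12\le H_z\le2$. The points $(a,a)$ and $(b,b)$ are rest points of (9). So the strip $a\le z\le b$ is a union of characteristics, and $H(\tau,\cdot)$ maps $[a,b]$ onto itself, fixing the endpoints. From now on we work in this strip.

*The solution converges.* Let $D=\partial_\tau+\psi(H)\partial_z$ be the derivative along characteristics. Differentiating the equation gives
$$
\begin{aligned}
DH_\tau+\bigl[1+\psi'(H)H_z\bigr]H_\tau&=0,\\
D\,\partial_z^jH+\bigl[1+(j+1)\psi'(H)H_z\bigr]\partial_z^jH&=P_j\qquad(2\le j\le m+1).
\end{aligned}
$$
Here $P_j$ is a polynomial in $H_z,\dots,\partial_z^{j-1}H$ and in the bounded functions $\psi'(H),\dots,\psi^{(j)}(H)$. For example, $P_2=-\psi''(H)H_z^3$.

Each square bracket is at least $1-2(m+2)\delta=\frac12$. Initially $H_\tau=-\psi$ and $\partial_z^jH=0$. Integrating along characteristics gives
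$$
|H_\tau|\le e^{-\tau/2}\max_{[a,b]}|\psi|,\qquad |\partial_z^jH|\le2\sup|P_j| .
$$
By the first bound, $H(\tau,\cdot)$ converges uniformly to a function $h$. By the second and induction on $j$, it stays bounded in $C^{m+1}[a,b]$. By Arzelà–Ascoli, the convergence holds in $C^m[a,b]$. Since $H_\tau\to0$, the limit solves (8). It inherits the endpoint values and the slope bounds. ∎

## 4. Existence and regularity

The function $\psi=Rgg'$ vanishes at $a$ and at $0$. Its derivative $\psi'=R\bigl((g')^2+gg''\bigr)$ is continuous in $(w,s)$ and vanishes at the centre of $S$. So we can choose $\varepsilon_1\ge\varepsilon_2\ge\dots>0$ such that, when $|u_+|<\varepsilon_m$, Section 2 applies, $\phi([a,0])\subset B$, and $|\psi'|<1/(4m+8)$ on $[a,0]$.

Let $|u_+|<\varepsilon_m$, take $h\in C^m[a,0]$ from the Lemma, and solve
$$
Z'=-R\,g(h(Z)),\qquad Z(0)=a/2.\tag{10}
$$
The right side is $C^m$, negative on $(a,0)$, and zero at both endpoints. Hence $Z$ is defined on $\mathbb R$, belongs to $C^{m+1}$, and decreases from $0$ to $a$.

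Put $W=h(Z)$ and $Q=g(W)$. Then $W$ goes from $0$ to $a$, and $Z'=-RQ$. By (8),
$$
Q'=-\psi(h(Z))\,h'(Z)=W-Z .
$$
Thus (7) holds. Moreover $U=\phi(W)\in C^m$ takes values in $B$, and $Q'=W-Z$ gives $Q\in C^{m+1}$. This proves part 1. Part 3 follows once uniqueness is known.

## 5. Uniqueness

Let $|u_+|<\varepsilon_1$, and let $h$ be as in Section 4. Take any admissible profile with values in $B$, and let $(W,Q,Z)$ be the corresponding solution of (7). We show that $W=h(Z)$.

**Step 1: $Z$ goes from $0$ to $a$ and stays in $[a,0]$.** By (7),
$$
\int_\xi^{\xi+1}Z=\int_\xi^{\xi+1}W-Q(\xi+1)+Q(\xi).
$$
Since $Z'=-RQ\to0$ at $\pm\infty$, it follows that $Z(-\infty)=0$ and $Z(+\infty)=a$.

At a critical point $\xi$ of $Z$ we have $Q(\xi)=0$, so $W(\xi+)\in\{a,0\}$. Also $Z''(\xi+)=R\bigl(Z(\xi)-W(\xi+)\bigr)$. This is positive if $Z(\xi)>0$ and negative if $Z(\xi)<a$. So $Z$ has no maximum above $0$ and no minimum below $a$, which proves the claim.

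**Step 2: an identity.** We may now define
$$
V=h(Z),\qquad E=Q-g(V)=g(W)-g(V).
$$
The function $E$ is continuous and piecewise $C^1$, and it tends to $0$ at $\pm\infty$. By (7),
$$
E'=W-Z+R\,g'(V)h'(Z)\,Q .
$$
By (8), $Z=V+R\,g'(V)h'(Z)\,g(V)$. Therefore
$$
E'=(W-V)+R\,g'(V)h'(Z)\bigl(g(W)-g(V)\bigr).\tag{11}
$$
Since $|h'|\le2$ and $R(g')^2\le\frac14$, the last term has absolute value at most $\frac12|W-V|$. Hence *$E'$ has the same sign as $W-V$, and vanishes only where $W=V$*. This holds for both one-sided limits at every point.

**Step 3: the maximum principle.** By (6) and (7), at every $\xi\in\mathbb R$ we have
$$
W(\xi-)\ge W(\xi+),\qquad g(W(\xi-))=g(W(\xi+))=Q(\xi).
$$

Suppose $E$ has a positive maximum at $\xi$. Then $E'(\xi-)\ge0\ge E'(\xi+)$, so
$$
W(\xi-)\ge V(\xi)\ge W(\xi+).
$$
Concavity gives $g(V(\xi))\ge Q(\xi)$, that is, $E(\xi)\le0$. This is a contradiction.

Suppose $E$ has a negative minimum at $\xi$. Then $E'(\xi-)\le0\le E'(\xi+)$, so
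$$
W(\xi-)\le V(\xi)\le W(\xi+).
$$
Since $W$ cannot jump upwards, these three numbers are equal. Thus $E(\xi)=0$, again a contradiction.

Hence $E\equiv0$, and Step 2 gives $W=h(Z)$. So $Z$ solves the differential equation in (10), and by Step 1 it takes the value $a/2$. It is therefore a translate of the solution of (10). The same translation identifies $(U,Q)=(\phi(W),g(W))$ with the profile of Section 4. The theorem is proved. ∎

## 6. Uniqueness must be local

This section is not part of the proof. It shows that the restriction to $B$ in part 2 cannot be dropped, however small the shock.

Take $n=2$, $u=(v,w)$, $L=(1,0)$, $G=(0,1)$, $R=1$ and
$$
f(v,w)=\bigl(F(v),\,w-\theta(v)\bigr).
$$
For integers $N\ge10$ put $s_N=-N^{-2}$. For $|v|\le\frac14$ prescribe
$$
F(v)=\tfrac12v^2,\qquad F(N-v)=\tfrac12v^2+s_N(N-2v),\qquad \theta(v)=\theta(N-v)=v .
$$
On the prescribed intervals $|F|<\frac18$ and $|F'|<\frac12$, and the gaps between them have length at least $\frac12$. So $F$ and $\theta$ extend smoothly to $\mathbb R$ with $|F'|<1$. The system is then strictly hyperbolic everywhere, with $\lambda_1=F'(v)$ and $\lambda_2=1$.

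At $u_-=0$ we have $\ell_1=(1,0)$ and $r_1=(1,1)$, so (2) holds with $k=1$. For $s=s_N$, the state $u_+=\bigl(2s,\,2s/(1-s)\bigr)$ defines a $1$-shock, whose amplitude tends to $0$ as $N\to\infty$. For large $N$, the theorem gives a $C^1$ profile whose first component $v(\xi)$ goes from $0$ to $2s$ with $|v|\le\frac14$.

Choose $\xi_1<\xi_2$ with $v(\xi_1)>s>v(\xi_2)$. On $(\xi_1,\xi_2)$, replace $v$ by $N-v$, keeping $w$ and $Q$. This changes neither $f(U)-sU$ nor $G\cdot U$, so (1) still holds. It reverses the sign of $\lambda_1-s$, because $F'(N-v)-s=-(v-s)$. Consequently both new jumps are $1$-shocks. The result is a second admissible profile for the same shock, and it is not a translate of the first.
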